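# Higher cohomology of generalized manifolds in products of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koyama, Krasinkiewicz and Spież proved that a locally connected quasi $n$-manifold $X$ in a product of $n$ curves has $\operatorname{rank}H^1(X)\ge n$, and splits off circles if this rank is less than $2n$. For closed manifolds, and for a much larger class of compacta which need not be locally connected, we extend this theorem to all degrees with optimal bounds. In particular, a closed $n$-manifold without a circle factor has $k$-th mod 2 Betti number at least $2\binom nk$ for $0<k<n$. For $2\le k\le n-2$ we find all manifolds attaining the bound. For quasi manifolds the extension fails completely: in every dimension one of them is homotopy equivalent to a graph. For them we strengthen the original inequality to $\operatorname{rank}H^1(X)\ge 3n-2\operatorname{cl}(X)$, where $\operatorname{cl}(X)\le n$ is the cup length. We also determine the Betti sequences of all continua in products of $n$ curves.

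**CONTENTS**

**1. Introduction**

**2. Higher cohomology**

- 2A. *Betti numbers of continua in products of curves*
- 2B. *Product structure of cyclic compacta*
- 2C. *Cup length of quasi manifolds*
- 2D. *Manifolds with minimal Betti numbers*
- 2E. *Para manifolds homotopy equivalent to graphs*

**3. Problems**

## 1. Introduction

Spaces are metrizable, a *curve* is a 1-dimensional continuum, and graphs are finite. Closed manifolds are connected, $\mathbb T^n$ is the $n$-torus, and $n\ge2$. A space *has a circle factor* if it is homeomorphic to a product $\mathbb S^1\times N$.

We use Čech cohomology with coefficients in a field $\mathbb F$, unless other coefficients are displayed. Put $b_k(X)=\dim H^k(X)$ and $p_X(t)=\sum b_k(X)t^k$. Such series are compared coefficientwise. The symbol $\operatorname{rank}H^1(X)$ always refers to integer coefficients. The *cup length* $\operatorname{cl}(X)$ is the greatest number of elements of $H^1(X)$ with non-zero product. For $X\subset Y_1\times\dots\times Y_n$ and $I\subset[n]=\{1,\dots,n\}$, we write $Y_I=\prod_{i\in I}Y_i$ and denote by $X_I$ the projection of $X$ to $Y_I$.

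We recall two notions from [K-K-S]. An $n$-dimensional continuum $X$ is a *quasi $n$-manifold* if each point $x$ has a neighborhood $V$ such that all closed sets of dimension $\le n-1$ separating $x$ from $X\setminus V$ map essentially to $\mathbb S^{n-1}$. It is a *para $n$-manifold* if it is a union of open $n$-discs. Para manifolds are quasi manifolds.

Borsuk [Bo] showed that $\mathbb S^n$ lies in no product of $n$ curves. Kuperberg [Ku] and Cauty [C] found the closed surfaces lying in products of two graphs: the orientable ones other than $\mathbb S^2$, and the non-orientable ones with $\operatorname{rank}H^1\ge5$. Our starting point is the following result [K-K-S, Theorem 2D.6].

**Theorem 1.1 (Koyama, Krasinkiewicz, Spież).** *A locally connected quasi $n$-manifold $X$ in a product of $n$ curves satisfies $\operatorname{rank}H^1(X)\ge n$. If this rank is less than $2n$, then $X$ is the product of $\mathbb T^m$ and a quasi $(n-m)$-manifold, with $m\ge 2n-\operatorname{rank}H^1(X)$.*

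The hypothesis was later relaxed to "weak $n$-manifold" in [K-K-S 2], and to "weak $n$-manifold off a finite set" in [K-S]. About higher degrees, [K-K-S 1, Theorem 1.6] shows, extending [D-K], that a compactum in a product of $n$ curves with non-trivial $n$-th cohomology has a non-zero product of $n$ one-dimensional classes. This gives the Betti numbers of $\mathbb T^n$ as lower bounds. In the other direction, [K-K-S 2] contains a weak 2-manifold in a product of two graphs with $H^2(X;\mathbb Z)=0$.

Here is a summary of our results. Call a non-empty compactum $X$ of dimension $\le d$ *$d$-cyclic* if $H^d(X)\to H^d(A)$ has a non-zero kernel for each proper closed $A\subset X$. Closed $d$-manifolds are $d$-cyclic over $\mathbb Z_2$, and orientable ones over every field. Products of $d$ solenoids are $d$-cyclic over $\mathbb Q$.

**Theorem 1.2** (cf. Theorem 2B.2)**.** *Let $X$ be an $n$-cyclic compactum in a product of $n$ curves, and let $m$ be the number of indices $i$ for which $X=X_{\{i\}}\times X_{[n]\setminus\{i\}}$. If $m<n$, then*
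$$b_k(X)\ \ge\ 2\binom nk-\binom mk-\binom m{n-k}\qquad(0\le k\le n).$$
*For each $m\le n-2$ the manifold $\mathbb T^m\times(\mathbb T^{n-m}\#\mathbb T^{n-m})$ attains all these bounds.*

The case $m=n-1$ does not occur. For $k=1$ we get $b_1\ge2n-m$, the inequality of Theorem 1.1, now without local connectedness. In the middle degrees the extremal manifolds can be listed.

**Theorem 1.3** (cf. Theorem 2D.2)**.** *Let $M$ be a closed $n$-manifold without a circle factor lying in a product of $n$ curves, and let $2\le k\le n-2$. Then $\dim H^k(M;\mathbb Z_2)\ge2\binom nk$. Equality holds exactly when $M$ is the connected sum of two $n$-tori and $h\ge0$ sphere bundles over $\mathbb S^1$. All such connected sums embed in products of $n$ graphs.*

So this bound is optimal for each value $2n+h$ of $\operatorname{rank}H^1(M)$. It is natural to hope for Theorem 1.2 under the hypotheses of Theorem 1.1. But then no higher cohomology need exist at all.

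**Theorem 1.4** (cf. Theorem 2E.1)**.** *For every $n$, some product of $n$ graphs contains a polyhedral para $n$-manifold which is homotopy equivalent to a graph.*

Hence Problem 2D.4 of [K-K-S] has a negative answer in every dimension, even if $\mathbb S^n$ is replaced by any $\mathbb S^k$ with $k\ge2$. Such examples must have large first cohomology, by the next result.

**Theorem 1.5** (cf. Theorem 2C.4)**.** *If $X$ is a locally connected quasi $n$-manifold in a product of $n$ curves, then over every field*
$$\operatorname{rank}H^1(X)\ \ge\ 3n-2\operatorname{cl}(X).$$

As $\operatorname{cl}(X)\le n$, this contains the first assertion of Theorem 1.1. It also forces higher cohomology in the range $2n\le\operatorname{rank}H^1(X)<3n-2$, where that theorem gives no splitting. Unlike the bounds in Theorems 1.2 and 1.3, this one is not known to be optimal, apart from the case of the torus. The same method gives the $n$-dimensional form of Cauty's bound: a non-orientable closed $n$-manifold in a product of $n$ curves has $\operatorname{rank}H^1\ge n+3$, and this is sharp (Theorem 2C.5).

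Finally, we drop all hypotheses on the continuum. The explicit functions $\varphi_k$ below are defined in 2A, and satisfy $\varphi_k(N)\ge\binom nkN^{k/n}$.

**Theorem 1.6** (cf. Theorem 2A.2 and Corollary 2E.3)**.** *Non-negative integers $b_1,\dots,b_n$ are the Betti numbers of a continuum in a product of $n$ curves if and only if $b_k\ge\varphi_k(b_n)$ for all $k$. Locally connected quasi $n$-manifolds realize all the resulting sequences $(b_2,\dots,b_n)$.*

## 2. Higher cohomology

Sections 2A and 2B treat general compacta by means of the cohomology ring of the ambient product. In 2C and 2D we pass to products of graphs and study fibers of projections, as in [K-K-S]. Section 2E contains the counterexample.

### 2A. *Betti numbers of continua in products of curves*

Let $X$ be a non-empty compactum in a product $Y=Y_1\times\dots\times Y_n$ of curves. By the Künneth formula,
$$H^*(Y)=\bigoplus_{I\subset[n]}A_I,\qquad A_I=\bigotimes_{i\in I}H^1(Y_i),$$
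and $A_IA_J=0$ if $I\cap J\ne\emptyset$. Define
$$N_I=\{\alpha\in A_I:\ (\alpha\beta)|X=0\ \text{ for all }\beta\in A_{I^c}\},\qquad g_I=\dim A_I/N_I .$$
Clearly $N_IA_J\subset N_{I\cup J}$ for disjoint $I,J$.

**Lemma 2A.1.** *We have $g_{[n]}=b_n(X)$, and $b_k(X)\ge\sum_{|I|=k}g_I$ for each $k$.*

*Proof.* Since $\dim Y\le n$, the restriction $A_{[n]}\to H^n(X)$ is onto. Its kernel is $N_{[n]}$.

Now let $\alpha=\sum_{|I|=k}\alpha_I$ vanish on $X$. Every $k$-element set other than $I$ meets $I^c$, so $\alpha\beta=\alpha_I\beta$ for $\beta\in A_{I^c}$. Hence $\alpha_I\in N_I$ for all $I$. Thus the image of $H^k(Y)$ in $H^k(X)$ maps onto $\bigoplus_{|I|=k}A_I/N_I$. ∎

A simplicial complex is *$n$-colored* if its vertices are divided into $n$ classes and no face has two vertices in one class. Consider the $n$-element sets of positive integers which are pairwise incongruent mod $n$. Let $\Delta(N)$ be the complex generated by the first $N$ of them in reverse lexicographic order. For $1\le k\le n$ let $\varphi_k(N)$ be the number of its $k$-element faces.

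The Frankl–Füredi–Kalai theorem ([F-F-K]; see also [Ch, Section 7]) states that *an $n$-colored complex with $N$ faces of cardinality $n$ has at least $\varphi_k(N)$ faces of cardinality $k$.*

**Theorem 2A.2.** *Non-negative integers $b_1,\dots,b_n$ are the Betti numbers of a continuum in a product of $n$ curves if and only if $b_k\ge\varphi_k(b_n)$ for $1\le k\le n$. Each such sequence is realized by a subcomplex of a product of $n$ graphs.*

*Proof.* For necessity we use Macaulay's standard monomials. Choose a well-ordered basis in each $H^1(Y_i)$, and order the resulting monomial basis of $A_I$ lexicographically. Call a monomial *standard* if it is not a linear combination of smaller ones modulo $N_I$. The standard monomials form a basis of $A_I/N_I$.

The order is compatible with multiplication, and $N_IA_J\subset N_{I\cup J}$. So divisors of standard monomials are standard. The standard monomials therefore form an $n$-colored complex with $\sum_{|I|=k}g_I$ faces of cardinality $k$. Lemma 2A.1 and the Frankl–Füredi–Kalai theorem give the inequalities.

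Conversely, let $Y_i$ be a bouquet with one circle for each vertex of $\Delta(b_n)$ congruent to $i$. Each face of $\Delta(b_n)$ determines a coordinate torus in $\prod Y_i$. The union of these tori and the base point has zero cellular differentials, so its Betti numbers are $\varphi_k(b_n)$. For each $k<n$, attach at the base point $b_k-\varphi_k(b_n)$ copies of $\mathbb S^k=\partial[0,1]^{k+1}\subset[0,1]^n$, adding new arcs to the $Y_i$ for each copy. ∎

**Note.** A set $S$ of $n$-tuples satisfies $\prod_{|I|=k}|S_I|\ge|S|^{\binom{n-1}{k-1}}$ (the Loomis–Whitney–Shearer inequality). The inequality of means then gives $\varphi_k(N)\ge\binom nkN^{k/n}$. Related bounds for face numbers of flag and balanced complexes are due to Chong and Nevo [C-N].

### 2B. *Product structure of cyclic compacta*

By exactness, a non-empty compactum $X$ of dimension $\le d$ is $d$-cyclic if and only if $H^d_c(O)\to H^d(X)$ is non-zero for every non-empty open $O\subset X$. Here $H_c^*$ denotes cohomology with compact supports.

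**Lemma 2B.1.** *Let $X\subset Y$ be $n$-cyclic, and let $I$ be a proper non-empty subset of $[n]$.*

(i) *Either $g_I\ge2$, or $X=X_I\times X_{I^c}$.*

(ii) *If $X=X_I\times X_{I^c}$, then $X_I$ is $|I|$-cyclic.*

*Proof.* (i) For an open $O\subset Y_I$, let $E(O)\subset A_I$ be the image of $H_c^{|I|}(O)$. Define $E(O')\subset A_{I^c}$ similarly for an open $O'\subset Y_{I^c}$. For dimensional reasons,
$$H_c^{|I|}(O)\otimes H_c^{n-|I|}(O')=H^n_c(O\times O')\longrightarrow H^n_c\big((O\times O')\cap X\big)$$
is onto. As $X$ is $n$-cyclic, we conclude:

$(*)$ $O\times O'$ meets $X$ if and only if $E(O)E(O')$ does not vanish on $X$.

We have $g_I\ne0$, because $H^n(X)\neq0$. Suppose $g_I=1$. Then $(\alpha\beta)|X=u(\alpha)v(\beta)$ for some linear maps $u:A_I\to\mathbb F$ and $v:A_{I^c}\to H^n(X)$.

Take $x\in X_I$ and $x'\in X_{I^c}$, with open neighborhoods $O$ and $O'$. Both $O\times Y_{I^c}$ and $Y_I\times O'$ meet $X$. By $(*)$, $u$ is non-zero on $E(O)$ and $v$ is non-zero on $E(O')$. By $(*)$ again, $O\times O'$ meets $X$. Since $X$ is closed, $(x,x')\in X$.

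(ii) For a non-empty open $O\subset X_I$, the non-zero map $H^n_c(O\times X_{I^c})\to H^n(X)$ is the tensor product of $H^{|I|}_c(O)\to H^{|I|}(X_I)$ with an identity. ∎

Put $w_0=1$, and $w_d(t)=2(1+t)^d-1-t^d$ for $d\ge2$. Writing $e_d=(1+t)^d-1-t^d$, one checks that
$$w_aw_b-w_{a+b}=2e_ae_b-t^a-t^b\qquad(a,b\ge2).$$
The coefficients of $e_ae_b$ in degrees $2,\dots,a+b-2$ are at least $4$, and $a,b$ lie in this range. Hence

$(**)$ $w_aw_b\ge w_{a+b}$, with strict inequality in each of the degrees $2,\dots,a+b-2$.

**Theorem 2B.2.** *Let $X$ be an $n$-cyclic compactum in a product of $n$ curves. After a permutation of coordinates,*
$$X=C_1\times\dots\times C_m\times Z_1\times\dots\times Z_s,$$
*where each $C_j$ is a 1-cyclic subset of one of the curves, and each $Z_j$ is a $d_j$-cyclic subset of the product of $d_j\ge2$ of them which splits along no proper non-empty set of its coordinates. Moreover:*

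(1) *$p_X\ \ge\ \prod_j\big(1+b_1(C_j)t\big)\prod_jw_{d_j}\ \ge\ (1+t)^m\,w_{n-m}$;*

(2) *if $b_1(X)<2n$, then at least $2n-b_1(X)$ of the $C_j$ have $b_1(C_j)=1$;*

(3) *if $X$ is a locally connected continuum, then each $C_j$ with $b_1(C_j)=1$ is a circle. If $X$ is a closed $n$-manifold, then all the $C_j$ are circles.*

*Proof.* Split $X$ along sets of coordinates as long as possible. The factors are cyclic by Lemma 2B.1(ii).

For the factor $Z_j$, Lemma 2B.1(i) gives $g_I\ge2$ for all proper non-empty sets $I$ of its coordinates. So $p_{Z_j}\ge w_{d_j}$ by Lemma 2A.1. The Künneth formula and $(**)$ yield (1). In degree one, (1) reads $b_1(X)\ge\sum b_1(C_j)+2(n-m)$, which gives (2).

In (3), $C_j$ is a locally connected curve with non-trivial $H^1$, so it contains a circle $S$. The restriction $H^1(C_j)\to H^1(S)$ is onto, hence bijective if $b_1(C_j)=1$. Since $C_j$ is 1-cyclic, $C_j=S$. For a closed manifold, $b_n(X)=1$ forces $b_1(C_j)=1$ for all $j$. ∎

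The inequality of Theorem 1.2 is the coefficient of $t^k$ in (1). Its sharpness follows from the next example.

**Example 2B.3.** Let $d\ge2$ and $h\ge0$. Form a graph $P_1$ by gluing two circles $a_1,b_1$ along $h+1$ disjoint arcs. For $2\le i\le d$, form $P_i$ by gluing circles $a_i,b_i$ along one arc. The tori $\prod a_i$ and $\prod b_i$ meet in $h+1$ disjoint $d$-discs. Remove the interiors of these discs from the union of the tori.

The result is a closed manifold in $\prod P_i$, namely the connected sum of two tori and $h$ bundles over $\mathbb S^1$ with fiber $\mathbb S^{d-1}$. Each bundle can be made trivial or non-orientable by choosing the direction in which the corresponding arc is glued. For $h=0$ we get $\mathbb T^d\#\mathbb T^d$, whose Poincaré polynomial is $w_d$ over every field. Its product with $\mathbb T^m$ gives equality in (1). ∎

### 2C. *Cup length of quasi manifolds*

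Let $P_1,\dots,P_n$ be triangulated connected graphs, and give $P=\prod P_i$ the product cell structure. Call a connected subcomplex $X\subset P$ *ramified* if it is a union of $n$-cells and each of its $(n-1)$-cells lies in at least two of its $n$-cells. We use the following reduction [K-K-S, 2B.1, 2A.10, 2A.5].

*A locally connected quasi $n$-manifold with $\operatorname{rank}H^1<\infty$ which lies in a product of $n$ curves is homeomorphic to a ramified subcomplex of a product of $n$ graphs. If it is a closed manifold, then each $(n-1)$-cell lies in exactly two $n$-cells, and any two $n$-cells are joined by a chain of $n$-cells in which neighbors share an $(n-1)$-cell.*

Fix a ramified $X\subset P$. The *$I$-fiber* over $y\in P_{I^c}$ is $\{x\in P_I:(x,y)\in X\}$. It is *generic* if it is non-empty and $y$ is interior to a top cell of $P_{I^c}$. A generic $i$-fiber is a graph without endpoints or isolated points. Every non-empty $i$-fiber contains a generic one, and therefore contains a circle.

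Let $R_I\subset H_{|I|}(P_I)$ be spanned by all $|I|$-cycles lying in $I$-fibers. Let $\rho_i$ be the dimension of $R_{\{i\}}$ over $\mathbb Q$. The case $k=1$ of the next lemma is the idea behind [K-K-S, 2D.5].

**Lemma 2C.1.** *We have $b_k(X)\ge\sum_{|I|=k}\dim R_I$. In particular, $\operatorname{rank}H^1(X)\ge\sum\rho_i$. If $R_I\neq0$, then $\operatorname{cl}(X)\ge|I|$.*

*Proof.* The image of $H_k(X)$ in $H_k(P)=\bigoplus_{|I|=k}H_k(P_I)$ contains $\bigoplus R_I$. A non-zero element of $R_I$ is detected by a product of classes $\alpha_i\in H^1(P_i)$, $i\in I$. ∎

**Lemma 2C.2.** *If $\rho_i=1$, then all generic $i$-fibers are one and the same circle. If $\rho_i\le2$, then one of the following holds:*

(a) *for every circle $C$ lying in an $i$-fiber, each generic $i$-fiber contains $C$ or has no edge in common with it;*

(b) *there is a $\theta$-curve $\Theta_i\subset P_i$ such that each generic $i$-fiber is the union of two or three of its arcs.*

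*Proof.* If only one circle occurs in the $i$-fibers, then each generic $i$-fiber equals it, and (a) holds. This is so when $\rho_i=1$.

Otherwise $\rho_i=2$. The connected space $X_{[n]\setminus\{i\}}$ is covered by the finitely many closed sets $\{y:C\times\{y\}\subset X\}$, where $C$ is a circle. At least two of these sets are non-empty, so two of them meet. Thus some fiber contains distinct circles $C,C'$, and $H_1(C\cup C';\mathbb Q)=R_{\{i\}}$.

It follows that every generic fiber is a circle in $C\cup C'$, or contains $C\cup C'$ and has first Betti number $2$. If $C\cap C'$ has at most one point, (a) holds. Otherwise $C\cup C'$ is a $\theta$-curve, and (b) holds because generic fibers have no endpoints. ∎

A *line* in $\{0,1,2\}^J$ is a set obtained by fixing all coordinates but one. Call a function on a subset of $\{0,1,2\}^J$ *balanced* if its extension by zero has sum zero on every line. The next lemma comes from learning theory. Its proof is Pabbaraju's counting argument [P], which builds on [H-M-M-S]; see also [Li].

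**Lemma 2C.3.** *Let a non-empty set $S\subset\{0,1,2\}^J$ meet no line in exactly one point. Then for some $I\subset J$ with $|I|\ge|J|/2$ there is a non-zero balanced function $S_I\to\mathbb F$.*

*Proof.* Let $k$ be the greatest size of a set $I$ admitting such a function. If $|I|>k$, then by duality each function on $S_I$ is a sum of functions which omit one of the coordinates. By descending induction, $\mathbb F^S$ has a basis consisting of functions which depend on at most $k$ coordinates.

For each $i$, the functions on $S$ that omit the $i$-th coordinate form a space of dimension at most $|S|/2$. Counting pairs (basis element, omitted coordinate), we get $(|J|-k)|S|\le|J||S|/2$. ∎

**Theorem 2C.4.** *A locally connected quasi $n$-manifold $X$ in a product of $n$ curves satisfies $\operatorname{rank}H^1(X)\ge3n-2\operatorname{cl}(X)$ over every field.*

*Proof.* We may assume that the rank is finite, and so that $X$ is a ramified subcomplex of $P$. Divide the indices with $\rho_i\le2$ into sets $J_a$ and $J_b$ according to Lemma 2C.2, placing those with $\rho_i=1$ in $J_a$.

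Take an $n$-cell $\sigma=\prod\sigma_i$ of $X$. For each $i\in J_a$ in turn, choose a circle $C_i$ in the generic $i$-fiber through $\sigma$, and replace $\sigma_i$ by an edge of $C_i$. The new cell still lies in $X$. Put $T=\prod_{i\in J_a}C_i$, and let $\sigma'$ be the product of the $\sigma_i$ with $i\notin J_a\cup J_b$.

For $i\in J_b$, orient the arcs $e_i^0,e_i^1,e_i^2$ of $\Theta_i$ away from one of its two branch points, say $v_i$. Write $e^s=\prod e_i^{s_i}$, and define
$$S=\{s\in\{0,1,2\}^{J_b}:\ T\times e^s\times\sigma'\subset X\}.$$
Applying (a) and (b) to one coordinate at a time, we see that $s\in S$ as soon as a single $n$-cell of $T\times e^s\times\sigma'$ lies in $X$. Hence $S\ne\emptyset$, and by (b) no line meets $S$ in exactly one point.

Lemma 2C.3 gives $I\subset J_b$ with $|I|\ge|J_b|/2$ and a non-zero balanced function $z$ on $S_I$. Then $\sum z(s)\,T\times e^s$ is a non-zero cycle. It lies in the $(J_a\cup I)$-fiber over any point which has coordinates $v_i$ for $i\in J_b\setminus I$ and its remaining coordinates in $\sigma'$. By Lemma 2C.1,
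$$\operatorname{cl}(X)\ge|J_a|+|J_b|/2 .$$
If $m$ indices have $\rho_i=1$ and $d$ indices have $\rho_i=2$, then $\operatorname{cl}(X)\ge m+d/2$. Therefore
$$\operatorname{rank}H^1(X)\ge m+2d+3(n-m-d)=3n-2m-d\ge3n-2\operatorname{cl}(X).\qquad∎$$

**Note.** By [K-S, Theorems 3.2 and 2.4], the reduction to ramified complexes also holds for connected, locally connected weak $n$-manifolds off a finite set. Hence so does Theorem 2C.4.

**Theorem 2C.5.** *Let $M$ be a non-orientable closed $n$-manifold in a product of $n$ curves. Then $M\approx\mathbb T^m\times N$ for some $m\le n-2$ with $\operatorname{rank}H^1(M)\ge2n-m+1$. In particular, $\operatorname{rank}H^1(M)\ge n+3$. Both bounds are sharp.*

*Proof.* Regard $M$ as a ramified subcomplex of $P$, and let $m$ be the number of indices with $\rho_i=1$. By Lemma 2C.2, $M\approx\mathbb T^m\times N$. If $m\ge n-1$, then $M$ is a torus, so $m\le n-2$. By Lemma 2C.1, it remains to show that some $\rho_i\ge3$.

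Suppose not. In the notation of the preceding proof, each $(n-1)$-cell of $\bigcup_{s\in S}T\times e^s$ lies in at least two of its $n$-cells. By chain connectedness this complex is all of $M$. Take a point with coordinates $v_i$ for $i\in J_b$ and with its other coordinates interior to a top cell of $T$. The $n$-th integral local homology group of $M$ at this point is the group of balanced functions $S\to\mathbb Z$. A generator $z$ gives a non-zero integral $n$-cycle $\sum z(s)\,T\times e^s$ in $M$, a contradiction.

For sharpness, multiply $\mathbb T^m$ by the non-orientable manifold of Example 2B.3 with $d=n-m$ and $h=1$. ∎

### 2D. *Manifolds with minimal Betti numbers*

In this section $\mathbb F=\mathbb Z_2$. For a tensor $\tau\in V_1\otimes\dots\otimes V_r$, its *$I$-support* is the smallest subspace $U_I\subset\bigotimes_{i\in I}V_i$ with $\tau\in U_I\otimes\bigotimes_{i\notin I}V_i$. It is spanned by the contractions of $\tau$ in the remaining factors, and $\dim U_I=\dim U_{I^c}$.

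**Lemma 2D.1.** *Let $\tau\in V_1\otimes V_2\otimes V_3\otimes V_4$. If $\dim U_i\ge2$ for all $i$ and $\dim U_{12}=\dim U_{13}=2$, then $\dim U_i=2$ for all $i$.*

*Proof.* The hypothesis is invariant under the Klein four-group, so it suffices to treat $U_2$. Write $\tau=u\otimes x+u'\otimes x'$, where $u,u'\in V_1\otimes V_2$ are independent and $x,x'\in V_3\otimes V_4$ are independent. View $x,x'$ as linear maps $V_4^*\to V_3$.

We claim that $x(\delta),x'(\delta)$ are independent for some $\delta$. Suppose not. If both maps have rank one, they then have the same image, contrary to $\dim U_3\ge2$. If, say, $x$ has rank at least two, then $x'(\delta)=\lambda(\delta)x(\delta)$ outside $\ker x$. Comparing $\delta,\delta',\delta+\delta'$ for independent $x(\delta),x(\delta')$ shows that $\lambda$ is constant. Then $x,x'$ are dependent, a contradiction.

For such a $\delta$, the contraction $\tau(\delta)=u\otimes x(\delta)+u'\otimes x'(\delta)$ has the same support in $V_2$ as $\tau$. But $\tau$ is also a sum of two products from $(V_1\otimes V_3)\otimes(V_2\otimes V_4)$. So the support of $\tau(\delta)$ in $V_2$ has dimension at most two. ∎

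**Theorem 2D.2.** *Let $M$ be a closed $n$-manifold without a circle factor lying in a product of $n$ curves. Then $b_k(M)\ge2\binom nk$ for $0<k<n$. If equality holds for one $k$ with $2\le k\le n-2$, then*
$$M\approx\mathbb T^n\#\mathbb T^n\#B_1\#\dots\#B_h,\qquad h\ge0,$$
*where each $B_j$ is $\mathbb S^1\times\mathbb S^{n-1}$ or the non-orientable $\mathbb S^{n-1}$-bundle over $\mathbb S^1$. Conversely, for $n\ge4$ each such sum satisfies the hypotheses and gives equality for all $2\le k\le n-2$.*

*Proof.* The inequality is Theorem 2B.2 with $m=0$. The converse follows from Example 2B.3; these sums have no circle factor because their fundamental groups have trivial center.

Assume equality for some $k$ with $2\le k\le n-2$. Regard $M$ as a ramified subcomplex of $P$ which projects onto each $P_i$. Let $\tau\in H_n(P)=\bigotimes H_1(P_i)$ be the sum of the $n$-cells of $M$, and let $U_I$ be its supports. Then $g_I=\dim U_I$. The contraction of $\tau$ with the cochain dual to a top cell of $P_{I^c}$ is the sum of the $|I|$-cells in the fiber over the interior of that cell. These *slices* span $U_I$, so $U_I\subset R_I$.

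*Step 1. We have $\dim R_I=2$ for $|I|=k$, and $g_I=2$ for $1\le|I|\le k$.*

By Theorem 2B.2(1) and the strict inequality in $(**)$, $M$ splits along no proper non-empty set of coordinates. So $g_I\ge2$ for all such sets, by Lemma 2B.1. Lemma 2C.1 now gives $\dim R_I=g_I=2$ for $|I|=k$.

Suppose $g_I=2$ for all $I$ of size $r$, where $2\le r\le k$, and let $|K|=r-1$. Divide the factors into four groups: $K$, $\{i\}$, $\{j\}$ and the non-empty remainder. Lemma 2D.1 gives $g_K=2$. The claim follows by descending induction.

Each edge of $P_i$ defines a non-zero functional on the plane $U_i$, which we call its *type*. There are three possible types. Each non-zero element of $U_i$ is the sum of all edges of two types. An $n$-cell of $P$ lies in $M$ exactly when $\tau$ takes the value $1$ on its $n$-tuple of types.

*Step 2. Each $P_i$ has a vertex $v_i$ with exactly three edges, one of each type.*

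At least two types occur in $P_i$. By chain connectedness, some two adjacent $n$-cells of $M$ have $i$-th edges of different types, say 1 and 2. These edges meet at a vertex $v_i$ and lie in a common slice. Every slice has degree $0$ or $2$ at each vertex, so $v_i$ has exactly one edge of each of the types 1 and 2. There is another non-zero slice, since $g_i=2$. It consists of the edges of type 3 and of one other type. Hence $v_i$ has exactly one edge of type 3.

*Step 3. For each $j>1$ there are bases $a_1,b_1$ of $U_1$ and $a_j,b_j$ of $U_j$ such that $U_{1j}$ is spanned by $a_1\otimes a_j$ and $b_1\otimes b_j$.*

Since $g_{1j}=2$, some two adjacent $n$-cells of $M$ lie in different $\{1,j\}$-slices. They differ in a coordinate $l\notin\{1,j\}$. Let $\sigma$ be their common cell in the other $n-3$ coordinates. The slice over $\sigma$ is an element $\tau'\in U_{1j}\otimes U_l$. As a map $U_l^*\to U_{1j}$ it takes two different non-zero values, so it is an isomorphism.

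Let $y$ be interior to $\sigma$. Near $(v_1,v_j,v_l,y)$, the manifold $M$ is the product of $\mathbb R^{n-3}$ and the cone over a 2-complex $L$. The triangles of $L$ are the triples of types on which $\tau'$ equals $1$. This complex has nine vertices, each of its edges lies in two triangles, and it has the homology of $\mathbb S^2$. If it has $f$ triangles, then $2=9-\frac32f+f$, so $f=14$.

An element of $U_1\otimes U_j$ equals $1$ on four pairs of types if it has rank one, and on six pairs if it has rank two. Summing over the three non-zero elements of $U_{1j}$, we must have $14=4+4+6$. So $U_{1j}$ is spanned by two elements of rank one. Their factors form bases, because $g_1=g_j=2$.

*Step 4. We have $\tau=a_1\otimes\dots\otimes a_n+b_1\otimes\dots\otimes b_n$.*

Let $\tau_1,\tau_2,\tau_3$ be the contractions of $\tau$ with the three types of $P_1$. They are non-zero and have sum zero. By Step 3, for each $j>1$ one of them has the factor $a_j$ and another has the factor $b_j$.

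Suppose that two indices $j,l$ select different pairs. After relabeling, $\tau_1$ has the factors $a_j$ and $a_l$, while $\tau_2$ has the factor $b_j$ and $\tau_3$ has the factor $b_l$. Contract $\tau_1=\tau_2+\tau_3$ with the functionals which equal $1$ on $a_j,a_l$ and $0$ on $b_j,b_l$. This gives $\tau_1=0$, a contradiction. So all $j$ select the same pair, and the formula follows after relabeling.

*Step 5. Conclusion.*

All types occur in every graph, so $a_i$, $b_i$ and $a_i+b_i$ are slices. Each of them is therefore a disjoint union of circles.

Suppose $a_i$ is a sum of two disjoint non-zero cycles $a',a''$. Choose $I\ni i$ with $|I|=k$. Both $\bigotimes_Ia_j$ and $\bigotimes_Ib_j$ are slices. Replacing $a_i$ by $a'$ or by $a''$ in the former gives two cycles in an $I$-fiber. Together with $\bigotimes_Ib_j$ they are independent, contrary to $\dim R_I=2$. Thus $a_i$ is a circle, and likewise so is $b_i$.

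The set $a_i\cap b_i$ is non-empty by Step 2. It has no isolated point, since $a_i+b_i$ has no vertex of degree four. So it is a disjoint union of arcs, and the tori $\prod a_i$ and $\prod b_i$ meet in a non-empty finite family of disjoint PL $n$-discs. By Step 4, $M$ is the union of the two tori with the interiors of these discs removed. This is a connected sum of the required form. ∎

### 2E. *Para manifolds homotopy equivalent to graphs*

As in Bing's house, we get rid of free faces by gluing them to interior points. The difficulty is to keep the result inside a product of $n$ graphs. We achieve this by passing to a mod 2 homology cover, a device familiar from the theory of special cube complexes [H-W].

**Theorem 2E.1.** *Some product of $n$ graphs has a subcomplex $W$ which is a para $n$-manifold and is homotopy equivalent to a graph.*

*Proof.* Divide $B=[0,q]^n$ into unit cubes, and let $\Phi$ be the set of the $2nq^{n-1}$ unit $(n-1)$-cells in $\partial B$. The interior of $B$ contains $\lfloor(q-1)/2\rfloor^n$ disjoint unit cubes. So for large $q$ we can choose vectors $u_f\in\mathbb Z^n$, $f\in\Phi$, such that the cells $f+u_f$ are pairwise disjoint and lie in the interior of $B$.

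Let $T=(\mathbb R/(q+1)\mathbb Z)^n$. For $s\in(\mathbb Z_{q+1})^n$ consider the embedded cube $B_s=s+B\subset T$. Define a graph $G$ on the vertices $s$, with one edge $\varepsilon=(s,f)$ joining $s$ to $s+u_f$ for each $s$ and each $f\in\Phi$. To this edge assign the cell $f_\varepsilon=s+u_f+f$. It lies in the interior of $B_s$ and in the boundary of $B_{s+u_f}$.

For $x\in T$, let $G_x$ consist of all vertices of $G$ and the edges $\varepsilon$ with $x\in f_\varepsilon$. We first show:

(1) *$G_x$ is a forest.*

Let $(s,f)$ be an edge of $G_x$. Then $x$ is interior to $B_s$, so no edge of $G_x$ has $s$ as its second end. As the cells $f+u_f$ are disjoint, no other edge of $G_x$ has $s$ as its first end. Thus each edge of $G_x$ has an end of degree one, which proves (1).

Let $\tilde G$ be the following covering of $G$. Its vertices are the pairs $(s,c)$ with $c\in C_1(G;\mathbb Z_2)$. An edge $\varepsilon$ from $s$ to $s'$ lifts to edges from $(s,c)$ to $(s',c+\varepsilon)$.

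Take a copy of $B_s$ for each vertex $(s,c)$. For each edge of $\tilde G$ over $\varepsilon$, identify the two corresponding copies of $f_\varepsilon$. Call the resulting complex $W$. Define a graph $P_i$ in the same way, using the arcs $pr_i(B_s)$ and identifying the copies of $pr_i(f_\varepsilon)$. The projections induce a map $W\to\prod P_i$.

(2) *This map is an embedding.*

Let $(x,s,c)$ and $(x',s',c')$ have the same image. Each $P_i$ maps naturally to the $i$-th circle of $T$, so $x=x'$. For each $i$, there is a path in $\tilde G$ from $(s,c)$ to $(s',c')$ all of whose edges satisfy $x_i\in pr_i(f_\varepsilon)$. Its projection to $G$ has mod 2 chain $c+c'$, *which is the same for all $i$*.

Each $f_\varepsilon$ is the product of its projections. So every edge of the chain $c+c'$ belongs to $G_x$. This chain has boundary $s+s'$, and by (1) it is a simple path from $s$ to $s'$ in $G_x$, possibly of length zero. Its lift joins $(s,c)$ to $(s',c')$. Hence the two points coincide in $W$, which proves (2).

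(3) *$W$ is a union of open $n$-discs.*

Each cube embeds in $W$, because it embeds in $T$. Each boundary cell of each cube has been identified with a cell in the interior of another cube. So the interiors of the cubes cover $W$.

(4) *$W$ is homotopy equivalent to $\tilde G$.*

Instead of identifying the two copies of $f_\varepsilon$, join them by a cylinder $f_\varepsilon\times[0,1]$. The resulting polyhedron $W'$ is homotopy equivalent to $\tilde G$, since the cubes and the cells $f_\varepsilon$ are contractible. Collapsing the cylinders gives a surjection $W'\to W$. Its point-inverses are components of coverings of the forests $G_x$, so they are trees or points. By Smale's Vietoris theorem [Sm], a surjection between compact polyhedra whose point-inverses are contractible polyhedra is a homotopy equivalence. This proves (4).

Finally, replace $W$ by one of its components, and each $P_i$ by the corresponding component. ∎

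**Theorem 2E.2.** *Every connected subcomplex $K$ of a product of $n$ graphs lies in a polyhedral para $n$-manifold $X$ which embeds in a product of $n$ graphs and is homotopy equivalent to the wedge of $K$ and finitely many circles.*

*Proof.* Let $K\subset\prod Q_i$, with each $Q_i$ triangulated. For each cell $\sigma=\prod\sigma_i$ of $K$, take a new copy $W^\sigma\subset\prod P_i^\sigma$ of the example above, and choose an $n$-cell $\prod e_i$ in it. Attach $P_i^\sigma$ to $Q_i$ by identifying $\sigma_i$ with a point or an arc inside $e_i$.

In the product of the enlarged graphs we have $W^\sigma\cap K=\sigma$, and $W^\sigma\cap W^{\sigma'}=\sigma\cap\sigma'$ for $\sigma\neq\sigma'$. Hence $X=\bigcup W^\sigma$ is a para $n$-manifold containing $K$. It arises from $K$ by attaching copies of $W$ along contractible subpolyhedra, so it has the stated homotopy type. ∎

Together with Theorem 2A.2, this gives the following.

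**Corollary 2E.3.** *Non-negative integers $b_2,\dots,b_n$ are the higher Betti numbers of a locally connected quasi $n$-manifold in a product of $n$ curves if and only if $b_k\ge\varphi_k(b_n)$ for $2\le k\le n$.* ∎

## 3. Problems

**Problem 2C.1.** What is the least value of $\operatorname{rank}H^1(X)$ for a locally connected quasi $n$-manifold $X$ in a product of $n$ curves with $\operatorname{cl}(X)=1$? It is at least $3n-2$ by Theorem 2C.4, and finite by Theorem 2E.1. Does it grow faster than linearly?

**Problem 2D.1.** Find all closed $n$-manifolds without a circle factor which lie in a product of $n$ curves and have $\operatorname{rank}H^1=2n$. Products of surfaces of genus two show that Theorem 2D.2 does not extend to $k=1$.
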